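\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{co}{Corollary}
\theoremstyle{remark}
\newtheorem*{re}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\km}{k_{\max}}
\newcommand{\supp}{\operatorname{supp}}

\title[Maximal weight of simple holomorphic eta quotients]
{Maximal weight of simple holomorphic eta quotients of a prime power level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove, for every odd prime $p$, Bhattacharya's conjecture on the greatest weight of a simple holomorphic eta quotient of level $p^n$. The conjectured value is correct for $n\le p-3$ and too small for all $n\ge 4p+2$. The true value falls short of $(p-1)^2n/2$ by a quantity of exact order $\log n$.
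\end{abstract}

\maketitle

\section{Introduction}

For $z$ in the upper half plane, Dedekind's function
\begin{equation}
\eta(z):=e^{\pi iz/12}\prod_{m=1}^\infty\bigl(1-e^{2\pi imz}\bigr)
\end{equation}
is holomorphic and never vanishes. Write $\eta_d(z):=\eta(dz)$. A product $f=\prod_d\eta_d^{X_d}$ with finitely many nonzero integer exponents is called an \emph{eta quotient}. Its \emph{weight} is $\frac12\sum_dX_d$, and its \emph{level} is the least common multiple of the $d$ with $X_d\ne0$. If the level divides $N$, we say that $f$ is an eta quotient \emph{on} $\Gamma_0(N)$. It is then modular on this group with a multiplier system, and it is called \emph{holomorphic} if none of its orders at the cusps is negative.

A nonconstant holomorphic eta quotient of level $N$ is \emph{irreducible} if it is not a product of two nonconstant holomorphic eta quotients, and \emph{quasi-irreducible} if it is not such a product with both factors on $\Gamma_0(N)$. It is \emph{primitive} if the $d$ with $X_d\neq0$ have greatest common divisor $1$. Those which are primitive and quasi-irreducible are called \emph{simple}.

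Confirming a conjecture of Zagier \cite{z}, Mersmann \cite{me} showed that each weight carries only finitely many simple holomorphic eta quotients; a shorter proof is in \cite{B-weight}. Bhattacharya \cite{B-level} obtained the same finiteness for each level. He proved that a holomorphic eta quotient on $\Gamma_0(N)$ which does not factor on $\Gamma_0(N)$ has weight less than $\kappa(N)/2$, where $\kappa$ is the multiplicative function with
\begin{equation}
\kappa(p^n)=(p-1)^2(n-1)+2(p-1).
\end{equation}

Let $\km(p^n)/2$ denote the greatest weight of a simple holomorphic eta quotient of level $p^n$. At these levels, simple holomorphic eta quotients are irreducible \cite{B-irr}. That none exists for $n=3$ was conjectured by Bhattacharya (see \cite{B-cusp}) and recently proved in \cite{zs}. For each odd prime $p$ and each $n>3$, he constructed in \cite{B-fam} a simple holomorphic eta quotient $f_{p,n}$ of level $p^n$, which we recall in Section~\ref{sec:family}. Twice its weight equals
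\begin{equation}
\begin{cases}
(p-1)^2(n-1)-(p-1)n/2+1&\text{if $n$ is even,}\\
(p-1)^2(n-1)-(p-1)n+p+1&\text{if $n$ is odd.}
\end{cases}
\label{oldweight}
\end{equation}
On the basis of computations, he proposed the following (Conjecture~1 in \cite{B-fam}):
\begin{quote}
\emph{If $p$ is an odd prime and $n>3$, then $f_{p,n}$ has the greatest weight among the simple holomorphic eta quotients of level $p^n$.}
\end{quote}
The lower bound (\ref{oldweight}) and the upper bound $\kappa(p^n)$ for $\km(p^n)$ differ in their leading terms in $n$. We show that it is the upper bound which has the correct leading term.

\begin{theorem}\label{thm:conj}
Let $p$ be an odd prime and let $n>3$. The assertion of the conjecture holds if $n\le p-3$. It is false for all odd $n\ge2p+3$ and for all even $n\ge4p+2$.
\end{theorem}

For instance, $f_{3,9}$ has weight $9$, whereas
\begin{equation}
\frac{\eta_3^5\,\eta_{3^2}^5\,\eta_{3^4}^7\,\eta_{3^5}^4\,\eta_{3^6}\,\eta_{3^7}^2\,\eta_{3^8}^5}
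{\eta^2\,\eta_{3^3}^5\,\eta_{3^9}^2}
\label{example}
\end{equation}
is a simple holomorphic eta quotient of level $3^9$ and weight $10$.

\begin{theorem}\label{thm:asym}
Let $p$ be an odd prime. For all $n>3$ we have
\begin{equation}
\km(p^n)>(p-1)^2n-(p^2-1)\log_2n,
\label{lower}
\end{equation}
and as $n\to\infty$ we have
\begin{equation}
\km(p^n)\le(p-1)^2n-\bigl(p^2-p-o(1)\bigr)\log_2n.
\label{upper}
\end{equation}
The constant $p^2-p$ in $(\ref{upper})$ is best possible.
\end{theorem}

The construction behind (\ref{lower}) extends to composite levels. It shows that for a fixed set of primes, the bound $\kappa(N)/2$ is asymptotically attained as the exponents of these primes in $N$ tend to infinity (Corollary~\ref{co:all}).

\section{Notation and basic facts}

Let $\N=\{1,2,\dots\}$. For $f=\prod_d\eta_d^{X_d}$ and $t\in\N$, put
\begin{equation}
v_t(f):=\sum_d\frac{\gcd(d,t)^2}{dt}\,X_d.
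\end{equation}
If $f$ is on $\Gamma_0(N)$ and $t\mid N$, the order of $f$ at any cusp of $\Gamma_0(N)$ with denominator $t$ is $Nt\,v_t(f)/(24\gcd(t^2,N))$, and these orders determine the exponents of $f$ (see \cite{ko,B-weight}). So $f$ is holomorphic exactly when $v_t(f)\ge0$ for all $t\in\N$. We write $\sigma(f):=\sum_dX_d$ for twice the weight.

From now on $p$ is a prime and
\[
M:=p^2-1.
\]
We write an eta quotient on $\Gamma_0(p^n)$ as $f=\prod_{i=0}^n\eta_{p^i}^{X_i}$, and set $X_i=0$ for all other integers $i$. For $j\in\Z$, let
\begin{equation}
y_j=y_j(f):=\sum_ip^{-|i-j|}X_i,\qquad B(f):=\sum_ip^iX_i=p^ny_n.
\label{defy}
\end{equation}
Then $y_j=v_{p^j}(f)$ for $j\ge0$. Moreover, $y_j=p^jy_0$ for $j\le0$ and $y_j=p^{n-j}y_n$ for $j\ge n$. Hence $f$ is holomorphic if and only if $y_0,\dots,y_n\ge0$, and in that case $y_j\ge0$ for all $j\in\Z$. The Fricke involution $X_i\mapsto X_{n-i}$ replaces $y_j$ by $y_{n-j}$. It permutes the simple holomorphic eta quotients of level $p^n$ and preserves their weights.

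From (\ref{defy}) we get
\begin{equation}
MX_j=(p^2+1)y_j-p\,(y_{j-1}+y_{j+1})\qquad(j\in\Z),
\label{tri}
\end{equation}
which is the tridiagonal inverse of the order matrix in \cite{B-weight}, and
\begin{equation}
\sigma(f)=\frac{p-1}{p+1}\sum_{j\in\Z}y_j.
\label{valence}
\end{equation}
For holomorphic $f$, these two formulas give
\begin{equation}
\sum_i|X_i|\le\Bigl(\frac{p+1}{p-1}\Bigr)^2\sigma(f)\le9\,\sigma(f).
\label{mrw}
\end{equation}
This is the prime power case of an inequality of Mersmann and of Rouse and Webb (see \cite[Corollary~1]{B-weight} and \cite[Theorem~2]{rw}). We also have $py_j-y_{j+1}=M\sum_{i\le j}p^{i-j-1}X_i$, and therefore
\begin{equation}
y_{j+1}\equiv p\,y_j-Mp^{-j-1}B(f)\pmod M.
\label{step}
\end{equation}
Here and below, two real numbers are congruent modulo $a$ if their difference lies in $a\Z$.

For $m\ge1$, define
\[
E_m:=\frac{\eta_{p^m}^{p^2+1}}{\eta_{p^{m-1}}^p\,\eta_{p^{m+1}}^p},\qquad
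U_m:=\frac{\eta_{p^{m-1}}^p}{\eta_{p^m}},\qquad
V_m:=\frac{\eta_{p^m}^p}{\eta_{p^{m-1}}}.
\]
We have $\sigma(E_m)=(p-1)^2$ and $\sigma(U_m)=\sigma(V_m)=p-1$. These eta quotients are holomorphic, because their only nonzero values of $y_j$ are
\begin{equation}
\begin{gathered}
y_m(E_m)=M,\\
y_j(U_m)=Mp^{j-m}\ \ (j<m),\qquad y_j(V_m)=Mp^{m-1-j}\ \ (j\ge m).
\end{gathered}
\label{blocks}
\end{equation}

Finally, if $f$ is as above and $\phi=\prod_d\eta_d^{Z_d}$ has level prime to $p$, we put
\[
f\otimes\phi:=\prod_{i,d}\eta_{p^id}^{X_iZ_d}.
\]
Thus $f\otimes\eta=f$ and $\sigma(f\otimes\phi)=\sigma(f)\sigma(\phi)$.

\section{Generalization of a construction of Bhattacharya}\label{sec:family}

Let $n\ge2$. In this section we allow $p=2$ only when $n$ is even. Put
\[
(b,c):=\begin{cases}(1,2)&\text{if $n$ is even,}\\(p+1,1)&\text{if $n$ is odd,}\end{cases}
\qquad\theta:=\frac bM=\frac1{p^c-1}<1.
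\]
By a \emph{chain} we mean a sequence $\ii=(i_0,\dots,i_{r+1})$ of multiples of $c$ with $r\ge0$, $i_0=0$, $i_{r+1}=n$ and $i_{t+1}>2i_t$ for $0\le t\le r$. To a chain we attach the sets
\[
J:=\{1,\dots,n-1\}\setminus\{i_1,\dots,i_r\},\qquad
D:=\bigcup_{t=0}^r\{m\in c\Z: 2i_t<m\le i_{t+1}\}
\]
and the eta quotient
\begin{equation}
f_\ii:=\eta^b\prod_{j\in J}E_j\Big/\prod_{m\in D}U_m.
\end{equation}
Clearly,
\begin{equation}
\sigma(f_\ii)=b+(p-1)^2(n-1-r)-(p-1)|D|,\qquad |D|=\frac1c\Bigl(n-\sum_{t=1}^ri_t\Bigr).
\label{weight}
\end{equation}
For $n>3$, the chain $(0,n)$ gives the eta quotient $f_{p,n}$ of \cite{B-fam}.

\begin{lem}\label{lem:chain}
For every chain $\ii$, the eta quotient $f_\ii$ is holomorphic, primitive and of level $p^n$. Moreover:
\begin{itemize}
\item[$(a)$] If $n$ is even and $\phi$ is an irreducible holomorphic eta quotient of level prime to $p$, then $f_\ii\otimes\phi$ is an irreducible holomorphic eta quotient. In particular, $f_\ii$ is simple.
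\item[$(b)$] If $n$ is odd, $r\ge1$ and $n\ge2i_r+3$, then $f_\ii$ is simple.
\end{itemize}
\end{lem}

Before proving the lemma, we deduce from it the negative part of Theorem~\ref{thm:conj} and the lower bounds in Theorem~\ref{thm:asym}.

\begin{co}\label{co:false}
Let $p$ be odd. If $n\ge2p+3$ is odd or $n\ge4p+2$ is even, then $\km(p^n)\ge\sigma(f_{p,n})+p-1$.
\end{co}

\begin{proof}
Apply Lemma~\ref{lem:chain} and (\ref{weight}) to the chain $(0,cp,n)$.
\end{proof}

For $p=3$ and $n=9$, this chain gives (\ref{example}).

\begin{co}\label{co:lower}
Let $n\ne3$. There is a chain $\ii$ for which $f_\ii$ is simple and
\[
\sigma(f_\ii)>(p-1)^2n-(p^2-1)\log_2n.
\]
If $n+2$ is a power of $2$, the factor $p^2-1$ may be replaced by $p^2-p$.
\end{co}

\begin{proof}
We build the chain downwards from $n$. Below a positive term $l$ we place the largest multiple $l'$ of $c$ with $2l'<l$. The only exception is the first step for odd $n$, where we take $i_r=(n-3)/2$. Every step satisfies $l+c\ge2(l'+c)$. So $2^{r+1}\le n/2+1$ for even $n$, and $2^r\le(n-1)/2$ for odd $n$. In both cases $r+1\le\log_2n$. The exceptional step contributes three elements to $D$, and every other step contributes at most two. Hence $b-(p-1)|D|>-2(p-1)(r+1)$, and (\ref{weight}) gives
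\[
\sigma(f_\ii)>(p-1)^2n-(p^2-1)(r+1).
\]
If $n+2$ is a power of $2$, then $i_t=2^{t+1}-2$ and $|D|=r+1$, so that $\sigma(f_\ii)=1+(p-1)^2n-(p^2-p)(r+1)$.
\end{proof}

\begin{co}\label{co:all}
Let $N=p_1^{n_1}\cdots p_s^{n_s}$, with distinct primes $p_\nu$ and all $n_\nu\ge2$. There is a primitive and irreducible holomorphic eta quotient on $\Gamma_0(N)$ of weight at least
\[
\frac{\kappa(N)}2\Bigl(1-\sum_{\nu=1}^s\frac{2+3\log_2n_\nu}{n_\nu-1}\Bigr).
\]
If $N$ is a square, it may be chosen of level exactly $N$.
\end{co}

\begin{proof}
Let $f_\nu$ be given by Corollary~\ref{co:lower} for the prime $p_\nu$ and the even exponent $2\lfloor n_\nu/2\rfloor$. Then
\[
\kappa(p_\nu^{n_\nu})-\sigma(f_\nu)<2(p_\nu-1)+(p_\nu^2-1)\log_2n_\nu
\le\kappa(p_\nu^{n_\nu})\,\frac{2+3\log_2n_\nu}{n_\nu-1}.
\]
By repeated use of Lemma~\ref{lem:chain}$(a)$, the eta quotient $f_1\otimes\dots\otimes f_s$ is irreducible. Its exponent at $d=1$ is nonzero, its level is the product of the levels of the $f_\nu$, and its weight is $\frac12\prod_\nu\sigma(f_\nu)$.
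\end{proof}

\begin{re}
For even $n$, the order of $f_\ii$ at $\infty$ is $1/24$, so in any factorization one factor is nonzero at $\infty$. The proof in \cite{B-fam} that $f_{p,n}$ is simple uses this argument at the two cusps $0$ and $\infty$. Below we replace the cusp $0$ by the cusps $1/p^{i_t}$, taken one after another.
\end{re}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Write $f=f_\ii$ and $z_j=y_j/M$. The exponents of $\eta$ and of $\eta_{p^n}$ in $f$ are both congruent to $1$ modulo $p$. So $f$ is primitive and of level $p^n$. By (\ref{blocks}), for $j\ge0$ we have
\begin{equation}
z_j(f)=\mathbf 1_J(j)+\theta p^{-j}-\sum_{m\in D,\ m>j}p^{j-m}.
\label{zj}
\end{equation}

First let $j=i_t$ with $t\le r$. The number $\theta p^{-j}$ is the sum of $p^{j-m}$ over all multiples $m>2j$ of $c$. The elements of $D$ greater than $j$ are among these multiples, and they include all those up to $i_{t+1}$. Hence
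\begin{equation}
0\le z_{i_t}(f)\le\theta\,p^{i_t-i_{t+1}}\qquad(0\le t\le r).
\label{deep}
\end{equation}
Next let $i_t<j<i_{t+1}$. The least multiple of $c$ greater than $\max(j,2i_t)$ is at most $\min(2j,i_{t+1})$, so it lies in $D$. The sum in (\ref{zj}) is therefore at least $p^{-j}$, and it is at most $1/(p-1)\le1$. Finally, $z_j(f)=\theta p^{-j}$ for $j\ge n$. Altogether,
\begin{equation}
0\le z_j(f)<1\qquad(j\ge0).
\label{box}
\end{equation}
In particular, $f$ is holomorphic.

To treat factors of arbitrary level, let $\LL$ be the group of exponent vectors of the eta quotients of level prime to $p$, written additively. We order $\LL\otimes\Q$ by declaring $\psi\ge0$ if $v_t(\psi)\ge0$ for all $t$ prime to $p$. An arbitrary eta quotient $h$ is given by finitely many vectors $h_0,h_1,\ldots\in\LL$, where $h_i$ lists the exponents of the $\eta_{p^id}$ with $p\nmid d$. Put
\[
z_j(h):=\frac1M\sum_ip^{-|i-j|}h_i,\qquad B(h):=\sum_ip^ih_i.
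\]
Since $v_{p^jt}(h)=Mv_t(z_j(h))$ for $p\nmid t$, the eta quotient $h$ is holomorphic if and only if $z_j(h)\ge0$ for all $j\ge0$. The congruence (\ref{step}) now reads
\begin{equation}
z_{j+1}(h)\equiv p\,z_j(h)-p^{-j-1}B(h)\pmod\LL.
\label{stepL}
\end{equation}

Let $\phi\in\LL$ be irreducible. This means that $0$ and $\phi\neq0$ are the only $\psi\in\LL$ with $0\le\psi\le\phi$. Consequently,
\begin{equation}
\psi\in\LL\ \text{ and }\ 0\le\psi\le\lambda\phi\ \text{ with }\lambda<1\quad\Longrightarrow\quad\psi=0.
\label{atom}
\end{equation}
Suppose that $f\otimes\phi=hh'$ with $h,h'$ holomorphic, so that $0\le z_j(h)\le z_j(f)\phi$ for all $j\ge0$. We claim that
\begin{equation}
B(h)=0\quad\Longrightarrow\quad h=1.
\label{claim}
\end{equation}
Indeed, let $B(h)=0$. If $z_l(h)=0$ and $0\le j<l$, then (\ref{stepL}) gives $p^{l-j}z_j(h)\in\LL$. By (\ref{atom}), it follows that $z_j(h)=0$ whenever $p^{l-j}z_j(f)<1$. Now $z_l(h)=0$ for all large $l$. Since $pz_j(f)<1$ for $j\ge n$, we may descend one index at a time to $z_n(h)=0$. By (\ref{deep}) we may continue along the chain, and we arrive at $z_0(h)=0$. Then (\ref{stepL}) shows that $z_j(h)\in\LL$ for all $j\ge0$. By (\ref{box}) and (\ref{atom}), all these vectors vanish. This proves (\ref{claim}).

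$(a)$ Here $B(h)+B(h')=\phi$, and both summands are nonnegative elements of $\LL$. So one of them is zero, and by (\ref{claim}) one of $h,h'$ equals $1$. We may take $\phi=\eta$, because every nonconstant holomorphic eta quotient has weight at least $1/2$.

$(b)$ Suppose that $f=hh'$ with $h,h'$ nonconstant and holomorphic on $\Gamma_0(p^n)$. We take $\phi=\eta$, so that $z_j$ and $B$ are again numbers. By (\ref{claim}), $B(h)$ and $B(h')$ are positive integers, and their sum is $p+1$. Let $i=i_r\ge1$. From (\ref{deep}) we get
\[
0\le p\,z_i(h)<p^{i+1-n}<p^{-i-1}.
\]
So by (\ref{step}), the nonnegative number $z_{i+1}(h)$ is congruent modulo $1$ to a number in $[-p^{-i-1}B(h),0)$. Hence $z_{i+1}(h)\ge1-p^{-i-1}B(h)$. Adding the same inequality for $h'$, we obtain
\[
z_{i+1}(f)\ge2-(p+1)p^{-i-1}>1,
\]
which contradicts (\ref{box}).
\end{proof}

\section{Proof of the upper bounds}\label{sec:upper}

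It remains to prove Theorem~\ref{thm:conj} for $n\le p-3$, and to prove (\ref{upper}). Let $f=\prod_i\eta_{p^i}^{X_i}$ be a simple holomorphic eta quotient of level $p^n$ with $n>3$, and write $y_j=y_j(f)$. None of the eta quotients $f/E_m$ with $0<m<n$, or $f/U_m$, $f/V_m$ with $1\le m\le n$, is holomorphic. By (\ref{blocks}), this means that $y_j<M$ for $0<j<n$, and that for every $m\in\{1,\dots,n\}$,
\begin{align}
y_i&<Mp^{i-m}&&\text{for some $i$ with $0\le i<m$,}\label{blockU}\\
y_i&<Mp^{m-1-i}&&\text{for some $i$ with $m\le i\le n$.}\label{blockV}
\end{align}
In particular, $y_0,y_n<M/p$. By (\ref{tri}) we have $MX_0=p^2y_0-py_1$, so $|X_0|<p$. Likewise $|X_n|<p$. As $f$ is primitive and of level $p^n$, we conclude that
\begin{equation}
p\nmid X_0\quad\text{and}\quad p\nmid X_n.
\label{ends}
\end{equation}

We pass to the complementary factor
\[
g:=U_1V_nE_1\cdots E_{n-1}/f=\prod_{i=0}^n\eta_{p^i}^{W_i},\qquad w_j:=y_j(g).
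\]
The numerator here is the eta quotient $F_{p^n}$ of \cite{B-level}. We have
\begin{equation}
w_j=\begin{cases}M-y_j&\text{if $0<j<n$,}\\ M/p-y_j&\text{if $j=0$ or $j=n$.}\end{cases}
\label{wy}
\end{equation}
Thus $g$ is holomorphic. Also, $W_0=-X_0$, $W_n=-X_n$ and
\begin{equation}
\sigma(g)=\kappa(p^n)-\sigma(f).
\label{compl}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:conj} for $n\le p-3$]
Suppose that $\sigma(f)>\sigma(f_{p,n})$. By (\ref{oldweight}) and (\ref{compl}),
\[
\sigma(g)<(p-1)(n+1)\le(p-1)(p-2).
\]
Then (\ref{valence}) gives $w_j<(p+1)(p-2)$. So $y_j>p+1>M/p$ for $0<j<n$. Taking $m=n$ in (\ref{blockU}) and $m=1$ in (\ref{blockV}), we see that the nonnegative integers $A:=p^ny_0$ and $B:=p^ny_n$ are less than $M$. By (\ref{ends}), both are prime to $p$.

Write $B=b_0+pb_1$ with $0\le b_0,b_1<p$. Put $B_j:=B$ for even $j$ and $B_j:=b_1+pb_0$ for odd $j$. Then $0<B_j<M$ and $B_j\equiv p^jB\pmod M$. From (\ref{step}), by induction on $j\geq0$,
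\[
y_j\equiv Ap^{j-n}+Bp^{-j}-B_j\pmod M.
\]
For $j=n$, this gives $A=B_n$. For $0<j<n$, since $0\le y_j<M$, it gives
\[
y_j\le M+Ap^{j-n}+Bp^{-j}-B_j.
\]
Inserting these bounds in (\ref{valence}), we find
\[
\sigma(f)-(p-1)^2(n-1)\le\frac1{p+1}\Bigl(A+B-(p-1)\sum_{j=1}^{n-1}B_j\Bigr).
\]
As $B_j+B_{j+1}=(p+1)(b_0+b_1)$, the right side equals
\[
\begin{cases}
b_0+pb_1-\frac12(p-1)n\,(b_0+b_1)&\text{if $n$ is even,}\\[2pt]
\bigl(1-\frac12(p-1)(n-1)\bigr)(b_0+b_1)&\text{if $n$ is odd.}
\end{cases}
\]
Both expressions decrease in $b_0$ and in $b_1$. We have $b_0\ge1$ because $p\nmid B$. For odd $n$ we also have $b_1\ge1$, because $p\nmid A$. Substituting $(b_0,b_1)=(1,0)$ for even $n$ and $(1,1)$ for odd $n$, we obtain $\sigma(f)\le\sigma(f_{p,n})$, a contradiction.
\end{proof}

We turn to (\ref{upper}). From now on $p$ and a number $0<\varepsilon<1/4$ are fixed, $n$ is sufficiently large, and implied constants may depend on $p$ and $\varepsilon$. By (\ref{compl}) we need a lower bound for $\sigma(g)$, and we may assume that $\sigma(g)\le p^2\log_2n$. Then (\ref{mrw}) gives
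\begin{equation}
T:=\sum_i|W_i|\le9p^2\log_2n.
\label{T}
\end{equation}
So $g$ has long runs of zero exponents. As in the proof of Mersmann's theorem \cite{me,B-weight}, we shall cut the exponent vector in such runs. Define
\[
\alpha_j:=\sum_{i<j}p^{i-j}W_i,\qquad\beta_j:=\sum_{i>j}p^{j-i}W_i,
\]
so that $w_j=W_j+\alpha_j+\beta_j$. For integers $t\ge0$ we have
\begin{equation}
\alpha_{j-t}\equiv p^t\alpha_j\quad\text{and}\quad\beta_{j+t}\equiv p^t\beta_j\pmod1.
\label{shift}
\end{equation}

For $d\in\N$, we call an integer $j\in[0,n]$ \emph{$d$-remote} if its distance from $\supp W$ exceeds $2d$. Since $0,n\in\supp W$, such a $j$ satisfies $2d<j<n-2d$. It also satisfies $|\alpha_j|,|\beta_j|\le Tp^{-2d}$. All but at most $(4d+1)T$ of the integers in $[0,n]$ are $d$-remote.

For $\ell\ge3$, we call a real number $x$ a \emph{source of length $\ell$} if
\[
\alpha_{j_0}\equiv-p^{x-j_0}\pmod1\quad\text{for some integer $j_0$ with }x+\ell\le j_0\le n.
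\]
In this case $\alpha_{j_0}\notin\Z$, so $j_0\ge1$. As $p^{j_0}\alpha_{j_0}\in\Z$, we get $p^x\in\N$, and so $x\ge0$. By (\ref{shift}),
\begin{equation}
\alpha_j\equiv-p^{x-j}\pmod1\quad\text{for all integers }j\le x+\ell.
\label{source}
\end{equation}

We need three lemmas, whose proofs are postponed to Section~\ref{sec:lemmas}.

\begin{lem}\label{lem:sign}
Let $x$ be a source of length $\ell$. Let $j\in[x+2,x+\ell]$ be an integer at distance at least $\log_p(4T)$ from $\supp W$. Then $\alpha_j=-p^{x-j}$ and $\beta_j\ge p^{x-j}$.
\end{lem}

\begin{lem}\label{lem:few}
There are at most $27p^2/\varepsilon$ sources of length $n^\varepsilon/2$.
\end{lem}

\begin{lem}\label{lem:mirror}
Let $d\ge n^\varepsilon$ be an integer, and let $j$ be $d$-remote with $\beta_j>0$. Then there are an integer $i$ and a source $x'$ of length $d/2$ such that
\[
|w_i-M|<Mp^{-2d}\qquad\text{and}\qquad j\le2i-x'\le j-\log_p\beta_j.
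\]
\end{lem}

\begin{proof}[Proof of $(\ref{upper})$]
We first find a long source. Let $d_0:=\lceil2n^{1-\varepsilon}\rceil$. By (\ref{T}) there is a $d_0$-remote integer $j$, and $\beta_j\ne0$ because $p\nmid W_n$. If $\beta_j>0$, Lemma~\ref{lem:mirror} provides a source of length $d_0/2$. If $\beta_j<0$, we replace $f$, and with it $g$, by its image under the Fricke involution. Afterwards $-Tp^{-2d_0}\le\alpha_{n-j}<0$, which again gives a source of length $d_0/2$. So we may fix a source $x$ of length $n^{1-\varepsilon}$.

Put $d:=\lceil n^\varepsilon\rceil$ and $R:=2+4\varepsilon$. Let $\mathcal S$ be the set of integers $s$ with $n^{2\varepsilon}\le R^s\le n^{1-\varepsilon}/2$. Then
\begin{equation}
|\mathcal S|=(1-3\varepsilon)\frac{\log n}{\log R}+O(1).
\label{scales}
\end{equation}
Since $dT=o(n^{2\varepsilon})$, for each $s\in\mathcal S$ we can choose a $d$-remote integer $j_s$ with
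\[
R^s\le j_s-x\le(1+\varepsilon)R^s.
\]
By Lemma~\ref{lem:sign}, we have $\alpha_{j_s}=-p^{x-j_s}$ and $p^{x-j_s}\le\beta_{j_s}\le Tp^{-2d}$. Hence $e_s:=j_s-\log_p\beta_{j_s}$ satisfies
\begin{equation}
j_s+d\le e_s\le2j_s-x\le x+(R-2\varepsilon)R^s.
\label{es}
\end{equation}
We shall show that nearly every $s\in\mathcal S$ accounts for two separate contributions to $\sigma(g)$, of sizes $(p-1)^2$ and $p-1$. All the terms $o(1)$ below are uniform in $s$.

For the first contribution, let $a_s$ and $x_s$ be the integer and the source which Lemma~\ref{lem:mirror} attaches to $j_s$, and put $I:=\{a_s:s\in\mathcal S\}$. By (\ref{es}),
\[
R^s\le2a_s-x_s-x\le(R-2\varepsilon)R^s.
\]
If $a_s=a_{s'}$ for some $s'<s$, subtracting these inequalities for $s$ and $s'$ gives
\[
2\varepsilon R^{s-1}\le x_{s'}-x_s\le R^{s+1}.
\]
By Lemma~\ref{lem:few}, the difference $x_{s'}-x_s$ has only $O(1)$ possible values. Each value allows only $O(1)$ choices of $s$. Therefore
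\begin{equation}
|I|=|\mathcal S|+O(1),\qquad\sum_{i\in I}|w_i-M|=o(1).
\label{walls}
\end{equation}

For the second contribution, let $s,s+1\in\mathcal S$. Let $L_s$ be the set of integers in $(j_s,j_{s+1}]$, and put
\[
\Delta_s:=\frac{p-1}{p+1}\sum_{j\in L_s\setminus I}w_j.
\]
Since $W$ vanishes at $j_s$ and $j_{s+1}$, we have
\[
\sum_{j\in L_s}p^jW_j=p^{j_{s+1}}\alpha_{j_{s+1}}-p^{j_s}\alpha_{j_s}=0.
\]
So $\sum_{j\in L_s}W_j$ is divisible by $p-1$. We sum the relation (\ref{tri}) for $g$ over $j\in L_s$. The boundary terms are $o(1)$, because $j_s$ and $j_{s+1}$ are $d$-remote. Using (\ref{walls}), we get
\[
\Delta_s=\sum_{j\in L_s}W_j-(p-1)^2|I\cap L_s|+o(1).
\]
Thus $\Delta_s$ is within $o(1)$ of a multiple of $p-1$. To see that this multiple is positive, consider $j:=\lfloor e_s\rfloor-1$, which lies in $L_s$ by (\ref{es}). By (\ref{shift}) and (\ref{source}),
\[
w_j\equiv p^{j-e_s}-p^{x-j}\pmod1.
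\]
Here $p^{-2}<p^{j-e_s}\le p^{-1}$ and $p^{x-j}=o(1)$. So $w_j$ is at distance at least $p^{-2}/2$ from $\Z$. It follows that $j\notin I$ and $w_j\ge p^{-2}/2$. All the terms of $\Delta_s$ are nonnegative, so $\Delta_s$ is bounded below by a positive constant. Hence
\begin{equation}
\Delta_s\ge p-1-o(1).
\label{bump}
\end{equation}

The set $I$ and the sets $L_s\setminus I$ are pairwise disjoint. So (\ref{valence}), (\ref{walls}), (\ref{bump}) and (\ref{scales}) yield
\begin{align*}
\sigma(g)&\ge(p-1)^2|I|+\bigl(p-1-o(1)\bigr)\bigl(|\mathcal S|-1\bigr)-o(1)\\
&=\bigl(p^2-p-o(1)\bigr)(1-3\varepsilon)\frac{\log n}{\log(2+4\varepsilon)}.
\end{align*}
Since $\varepsilon$ may be taken arbitrarily small, (\ref{upper}) follows from (\ref{compl}).
\end{proof}

Together with Corollaries~\ref{co:false} and~\ref{co:lower}, this proves both theorems.

\section{Proofs of the lemmas}\label{sec:lemmas}

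\begin{proof}[Proof of Lemma~\ref{lem:sign}]
The hypothesis on the distance gives $W_j=0$ and $|\alpha_j|\le1/4$. Also $p^{x-j}\le1/4$. So the congruence (\ref{source}) is an equality. Since $g$ is holomorphic, $\beta_j=w_j-\alpha_j\ge p^{x-j}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
Put $\ell:=n^\varepsilon/2$ and $h:=\log_p(4T)$. By (\ref{T}), $h=O(\log\log n)$.

Let $x<x'$ be sources of length $\ell$. If $x'\le x+\ell-3$, there is an integer $j\in[x'+2,x+\ell]$. By (\ref{source}), the distinct numbers $p^{x-j},p^{x'-j}\in(0,1/4]$ would then be congruent modulo $1$. So $x'>x+\ell-3$. It follows that the intervals $(x,x+3\ell/4)$ belonging to different sources are disjoint.

Now fix a source $x$ of length $\ell$. Let $u$ be a power of $4$ with $2h+3\le u\le\ell/4$, and put $j:=\lceil x+u\rceil$. Either $\supp W$ has a point at distance less than $h$ from $j$, or Lemma~\ref{lem:sign} gives $\beta_j\ge p^{x-j}$. In the second case, the least point $i>j$ of $\supp W$ satisfies $Tp^{j-i}\ge p^{x-j}$, so that $i<2j-x+h$. In either case, $\supp W$ meets the interval
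\[
(x+u-h,\ x+2u+2+h).
\]
These intervals are disjoint for different $u$, and they lie in $(x,x+3\ell/4)$. For large $n$ there are at least $(\varepsilon/3)\log_2n$ values of $u$. Since $|\supp W|\le T$, the lemma follows from (\ref{T}).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mirror}]
We apply (\ref{blockU}) with $m=j+d$. It gives an integer $i$ with $0\le i<j+d$ and
\begin{equation}
0\le y_i<Mp^{i-j-d}\le M/p.
\label{found}
\end{equation}
If $i\ge j-d$, then $0<i<n$ and $i$ is at distance more than $d$ from $\supp W$. This would give $y_i=M-w_i\ge M-Tp^{-d}>M/p$. So $i<j-d$, and hence $y_i<Mp^{-2d}$.

Put $t:=j-i\ge1$. By (\ref{shift}) and (\ref{wy}),
\[
\alpha_{i-t}+\beta_{i+t}\equiv p^tw_i\equiv-p^ty_i\pmod1.
\]
In other words,
\[
\alpha_{2i-j}\equiv-\gamma\pmod1,\qquad\text{where}\quad\gamma:=\beta_j+p^{j-i}y_i.
\]
From (\ref{found}) and the remoteness of $j$, we get
\[
0<\beta_j\le\gamma\le Tp^{-2d}+Mp^{-d}\le p^{-d/2}.
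\]
Therefore $x':=2i-j+\log_p\gamma$ is a source of length $d/2$, and
\[
j\le2i-x'=j-\log_p\gamma\le j-\log_p\beta_j.
\]
Finally, $\alpha_{2i-j}\ne0$ forces $2i-j\ge1$. So $0<i<n$, and $|w_i-M|=y_i<Mp^{-2d}$.
\end{proof}

\end{document}
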